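\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[paper=a4paper]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.--}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
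\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Cantat and Dujardin described the orbits and the stationary measures of
certain groups of automorphisms of real rational surfaces introduced by
Blanc. We give a direct proof of their theorem. It uses no measure
rigidity theorem, no arithmetic equidistribution and no computer
calculation. The invariance of stationary measures comes from two
elementary entropy arguments, and holds on the whole complex surface.
\end{abstract}

\title[Dynamics of Blanc's groups]{Dynamics of Blanc's groups on rational surfaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Each point of a smooth plane cubic $C$ determines a birational involution
of the plane which is the identity on $C$. Blanc~\cite{blanc} showed that
such involutions generate a free product, acting by automorphisms on a
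rational surface $X$. In~\cite[Thm.~1.9]{CD}, Cantat and Dujardin
determine the dynamics of suitable real examples. Outside $C$, every real
orbit is dense in $X(\R)$, and yet all stationary probability measures on
$X(\R)$ live on $C$.

Their proof takes up the third part of~\cite{CD}. It rests on the main
results of three earlier articles~\cite{stiffness,finite,invariant} and
on the rigidity theorem of Brown and Rodriguez Hertz~\cite{BRH}. Here we
prove the same theorem, with the same hypotheses on the random walk,
without any of these results and without the lemmas of~\cite{CD}. From
smooth ergodic theory we need only the Oseledets theorem and the
existence of local stable manifolds.

Section~\ref{sec:overview} contains the statement and compares the two
proofs. The examples are built in Section~\ref{sec:geometry}, their
orbits and invariant measures are studied in Section~\ref{sec:orbits},
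and their action on real homology in Section~\ref{sec:homology}.
Section~\ref{sec:stiffness}, which contains the main simplification,
deals with stationary measures.

\section{Overview}\label{sec:overview}

\subsection{The theorem}
Let $X$ be a complex projective surface and $\Gamma\subset\Aut(X)$ a
countable group. It is \textbf{non-elementary} if its image in
$\GL(H^2(X;\Z))$ contains a non-Abelian free group. We consider
probability measures $\nu$ on $\Gamma$ such that
\begin{equation}\tag{S}
\text{the support of $\nu$ generates $\Gamma$ as a group,}
\end{equation}
\begin{equation}\tag{M}
\sum_{f\in\Gamma}\nu(f)\bigl(\log\norm{f}_{C^1(X)}
+\log\norm{f^{-1}}_{C^1(X)}\bigr)<\infty .
\end{equation}
A probability measure $\mu$ on $X$ is \textbf{stationary} if
$\mu=\sum_f\nu(f)f_*\mu$, and \textbf{ergodic} if it is extremal among
stationary measures.

\begin{thm}[Cantat--Dujardin]\label{thm:main}
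Let $C\subset\P^2$ be a smooth real cubic with $C(\R)$ connected, and let
$k\geq4$. There are $3k$ real points and $k$ pairs of conjugate points on
$C$ whose blow-up $X$ has the following properties.
\begin{enumerate}
\item $X$ is rational and the strict transform $C_X$ of $C$ has genus $1$.
\item $\Aut(X)$ contains a non-elementary group $\Gamma$ which is a free
product of $k$ copies of $\Z/2\Z$.
\item $\Gamma$ preserves a rational $2$-form $\Omega_X$ with divisor $-C_X$.
\item All these objects are defined over $\R$. The measures
$\Omega_X\wedge\overline{\Omega_X}$ on $X(\C)$ and $\abs{\Omega_X}$ on
$X(\R)$ are infinite.
\item The points of $C_X(\C)$ are fixed, and all other orbits in $X(\C)$
are infinite.
\item Almost every point of $X(\C)$ has a dense orbit.
\item The infinite orbits contained in $X(\R)$ are dense in $X(\R)$.
\end{enumerate}
Moreover, for every probability measure $\nu$ on $\Gamma$ satisfying
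{\rm(S)} and {\rm(M)}:
\begin{enumerate}\setcounter{enumi}{7}
\item The ergodic stationary measures on $X(\R)$ are the Dirac masses at
the points of $C_X(\R)$, and their Lyapunov exponents vanish.
\item The top Lyapunov exponent of $\nu$ on $H^1(X(\R);\R)$ is positive.
\end{enumerate}
\end{thm}

The construction of~\cite{CD} requires data defined over $\overline\Q$;
ours does not. The hardest assertion is~(8). It will follow from a
\textbf{stiffness} property which makes no reference to the real
structure.

\begin{thm}\label{thm:stiff}
Let $(X,\Gamma)$ be one of the examples constructed below, and let $\nu$
satisfy {\rm(S)} and {\rm(M)}. Then every ergodic stationary measure on
$X(\C)$ is $\Gamma$-invariant.
\end{thm}

\subsection{Earlier work}
In~\cite{CD}, a non-invariant stationary measure is excluded as follows.
It is hyperbolic by Crauel's invariance principle~\cite{crauel}. Its
stable directions are random by~\cite{stiffness}. It is therefore an SRB
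measure by~\cite{BRH}, and absolutely continuous by Ledrappier--Young
theory, which is incompatible with an infinite ergodic invariant area.
Assertion~(5) relies on the arithmetic theorem of~\cite{finite},
Assertion~(7) and the invariant measures on~\cite{invariant}, and
Assertion~(9) on machine computations.

Measure rigidity has since been extended beyond real surfaces by Brown,
Eskin, Filip and Rodriguez Hertz~\cite{BEFR}, and by Roda~\cite{roda} for
finitely supported walks on complex surfaces. B\'enard and
Zhang~\cite{BZ} developed another approach, for compactly supported walks
with uniform gap properties. For $\mathsf{SL}_d(\Z)$ acting on a torus,
Frisch and Vigdorovich~\cite{FV} give a short proof of stiffness.

\medskip
\noindent\textbf{Notes on the proof.--}
We never prove that a stationary measure is regular. Instead we show
directly that its Furstenberg entropy~\cite{furstenberg} vanishes. There
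are two cases.

If the stable directions are random, or if the exponents vanish, it
suffices to apply the submodularity of Shannon entropy at a well chosen
scale (\S~\ref{subs:transverse}). This one inequality
replaces~\cite{BRH}, the invariance principle and Ledrappier--Young
theory. Submodular inequalities for partitions into thin rectangles are
part of the multislicing method of B\'enard and He~\cite{BH,BZ}, and
comparing entropies across scales is in the spirit of~\cite{HS}.

If the stable directions are not random, we follow the plan
of~\cite{stiffness}: stable manifolds depend on the itinerary, and their
tangencies force invariance. Both halves become short. Liouville's
theorem takes the place of Ahlfors--Nevanlinna currents
(\S~\ref{subs:germs}), and invariance is obtained by exhibiting a
one-sided generator (\S~\ref{subs:tangent}). That last step can be viewed
as the zero-dimensional case of the entropy formula of~\cite{BRH2}, which
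we do not use.

For Assertion~(5) we keep the idea of~\cite{CD} of moving a fourth point,
but observe that a countability statement is enough. Assertions~(6)
and~(7) use two genus~$1$ fibrations, as in~\cite{cantat,invariant,CD}.
For Assertion~(9), the intersection form reduces the problem to three
reflections of $\R^3$.

\section{Geometry of the complex surface}\label{sec:geometry}

In this section $k\geq3$. The construction and Lemma~\ref{lem:free} are
due to Blanc~\cite{blanc}; Lemma~\ref{lem:curves} and the fibrations
appear in~\cite{CD}. We include short proofs.

\subsection{The points and the involutions}\label{subs:setting}
Take a real inflexion point as the origin of the group law of $C$. Then
$C(\R)\simeq\R/\Z$, and we represent its points by numbers in $[0,1)$.
Choose
\[
1/8<q_1<\dots<q_k<1/4 .
\]
Let $B_i$ consist of $q_i$ and the four solutions of $2p+q_i=0$, that is,
the points whose tangent line passes through $q_i$. Two solutions are
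conjugate, and two are real, namely $p_i=(1-q_i)/2\in(3/8,7/16)$ and
$p_i'=p_i+1/2$. The sets $B_i$ are disjoint, and
\begin{equation}\label{eq:order}
q_1<\dots<q_k<p_k<\dots<p_1<p_k'<\dots<p_1' .
\end{equation}
Put $B=\bigcup_iB_i$. For $i\neq j$, the third point of $C$ on the line
$(q_iq_j)$ is $1-q_i-q_j\in(1/2,3/4)$, so
\begin{equation}\label{eq:lines}
(q_iq_j)\cap B=\{q_i,q_j\}.
\end{equation}
Let $X$ be the blow-up of $B$, with exceptional curves $E_r$, $r\in B$.
We write $C$ for $C_X$ and view $\P^2\setminus C$ as an open subset of
$X$. Let $\eta_i\colon X\to\P^1$ be the projection from $q_i$.

On a general line through $q_i$, let $\sigma_i$ be the projective
involution that fixes the two other points of $C$. Once $q_i$ is blown
up, $\sigma_i$ is regular away from the four tangent lines $(q_ip)$,
$p\in B_i\setminus\{q_i\}$. Near such a line there are fibered
coordinates $(x,y)\in\P^1\times\D$ in which $C=\{x^2=y\}$ and
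$\sigma_i(x,y)=(y/x,y)$. The blow-up of $p=(0,0)$ is the surface
$\{xx'=y\}\subset\P^1\times\P^1\times\D$, on which $\sigma_i$ exchanges
$x$ and $x'$. The points of $B\setminus B_i$ are fixed, so $\sigma_i$
lifts to a real automorphism of $X$. This description gives:
\begin{itemize}
\item[(a)] the fixed point set of $\sigma_i$ is $C$;
\item[(b)] for $p\in B_i\setminus\{q_i\}$, $\sigma_i$ exchanges $E_p$ and
the strict transform $L_p$ of $(q_ip)$; these two curves form a fiber of
$\eta_i$, whose only critical point lies on $C$;
\item[(c)] for $r\in B\setminus B_i$, $\sigma_i$ acts on the affine line
$E_r\setminus C$ as the symmetry whose center is the direction of
$(q_ir)$.
\end{itemize}

Set $\Gamma=\langle\sigma_1,\dots,\sigma_k\rangle$. A real $2$-form on
$\P^2$ with divisor $-C$ lifts to a form $\Omega_X$ with divisor $-C$,
because only points of $C$ are blown up. Each $\sigma_i$ multiplies
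$\Omega_X$ by a constant, which is $1$ since the residue along $C$ is
preserved. Near $C$ the form is a unit times $dx\wedge dy/y$, so its real
area and its complex volume are infinite. This proves Assertions~(1), (3)
and~(4).

\subsection{Action on cohomology}
Let $e_0$ be the class of a line and $e_r$ the class of $E_r$. Let
$\ell_i=e_0-e_{q_i}$ be the class of a fiber of $\eta_i$, and set
\[
v_i=2\ell_i-\sum_{p\in B_i\setminus\{q_i\}}e_p .
\]
Then $v_i^2=-4$ and $v_i\cdot v_j=4$ for $i\neq j$. The involution
$\sigma_i$ fixes $\ell_i$, the $e_r$ with $r\notin B_i$, and
$[C]=2e_0-\ell_i+v_i-\sum_{r\notin B_i}e_r$. By~(b) it sends $e_p$ to
$\ell_i-e_p$ for $p\in B_i\setminus\{q_i\}$. Hence
\begin{equation}\label{eq:action}
\sigma_iv_i=-v_i,\qquad \sigma_ie_0=e_0+v_i,\qquad
\sigma_iv_j=v_j+2v_i\quad(j\neq i).
\end{equation}

\begin{lem}\label{lem:free}
$\Gamma$ is the free product of the groups $\langle\sigma_i\rangle$ and
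acts faithfully on $H^2(X;\Z)$. In particular Assertion~{\rm(2)} holds.
\end{lem}

\begin{proof}
On a class $e_0+\sum n_jv_j$, the involution $\sigma_i$ replaces $n_i$ by
$1-n_i+2\sum_{j\neq i}n_j$. By induction, a reduced word with leftmost
letter $\sigma_i$ sends $e_0$ to such a class with all $n_j\geq0$ and
$n_i>\sum_{j\neq i}n_j$. So it does not fix $e_0$.
\end{proof}

\begin{lem}\label{lem:curves}
The only $\Gamma$-invariant algebraic curve in $X$ is $C$.
\end{lem}

\begin{proof}
Otherwise there is an invariant curve $Z$ of which $C$ is not a
component. By~\eqref{eq:action}, $Z\cdot v_i=0$. Since
$[C]=(3-k)e_0-\sum\ell_i+\sum v_i$, we get
\[
0\leq Z\cdot C=(3-k)\,Z\cdot e_0-\sum_iZ\cdot\ell_i\leq0 .
\]
So each component of $Z$ is disjoint from $C$ and is contracted by every
$\eta_i$. As the $q_i$ are not collinear, it must be one of the $E_r$.
But these curves meet $C$.
\end{proof}

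\subsection{Two genus $1$ fibrations}\label{subs:fibrations}
Choose real affine coordinates $(x,y)$ for which $q_1$ and $q_2$ are the
points at infinity of the $x$-axis and the $y$-axis. Then $C$ becomes a
smooth curve $\{P=0\}$ of bidegree $(2,2)$ in $\P^1\times\P^1$, and $X$
is the blow-up of $\P^1\times\P^1$ at distinct points of $C$, namely
$(\infty,\infty)$ and the points of $B\setminus\{q_1,q_2\}$. Consider the
polynomial
\[
R=P_xP_y-PP_{xy},
\]
an expression familiar from discrete integrable systems~\cite{ABS}. In
each variable it is the Wronskian of two quadratic polynomials, so it has
bidegree at most $(2,2)$. On $C$ it equals $P_xP_y$, which is not
identically zero and vanishes at the eight points of
$(B_1\cup B_2)\setminus\{q_1,q_2\}$. Since $C^2=8$, these are all the
base points of the pencil spanned by $P$ and $R$, and they are simple.
Blowing them up gives a surface $Y$ with a genus~$1$ fibration
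$\pi=P/R\colon Y\to\P^1$, for which $0$ is a regular value and
$\pi^{-1}(0)=C$. The involutions $\sigma_1$ and $\sigma_2$ preserve the
curves contracted by $X\to Y$, so they act on $Y$.

We claim that $\pi\circ\sigma_1=-\pi$. On a general horizontal line take
a coordinate $z$ in which the points of $C$ are $0$ and $\infty$, so that
$\sigma_1(z)=-z$. The vector field $P\partial_x$ is a multiple of
$z\partial_z$, and $P_y/P$ is a linear combination of $z$, $1$ and
$z^{-1}$. Thus $R/P=-P\partial_x(P_y/P)$ is odd, as claimed. Likewise
$\pi\circ\sigma_2=-\pi$.

It follows that $\sigma_1\sigma_2$ preserves $\pi$. On a smooth fiber
other than $C$ it preserves the holomorphic $1$-form $\Omega_X/d\pi$, so
it is a translation. We set
\[
g=(\sigma_1\sigma_2)^2 .
\]
This automorphism has infinite order. The real part of a smooth fiber has
at most two components, so $g$ preserves each of them.

We also write $\pi$ for the induced fibration of $X$, and define $\pi'$
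and $g'$ in the same way from $(q_1,q_3)$. The curve $E_{p_3}$ lies in a
fiber of $\pi$ and is a section of $\pi'$. So the fibers of $\pi$ and
$\pi'$ have positive intersection number, and
$d\pi\wedge d\pi'\not\equiv0$.

\section{Orbits and invariant measures}\label{sec:orbits}

\subsection{Finite orbits}
Assertion~(5) is the following statement.

\begin{pro}\label{pro:finite}
Fix $q_1,q_2,q_3$. If $k\geq4$ and $q_4$ lies outside a countable set,
then $\Gamma$ has no finite orbit in $X\setminus C$.
\end{pro}

\begin{proof}
Consider first the surface and the group $\Gamma_3$ defined by
$q_1,q_2,q_3$. This group has countably many normal subgroups of finite
index. The fixed point set of each of them is a proper invariant
algebraic set, so it is finite outside $C$ by Lemma~\ref{lem:curves}.
Hence the set $\mathcal F$ of points of $\P^2\setminus C$ with a finite
$\Gamma_3$-orbit is countable. Choose $q_4$ off the lines joining two
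distinct points of $\mathcal F$.

Let $r\in B_i$, and pick $j,l$ with $i,j,l$ distinct. By~(c)
and~\eqref{eq:lines}, $\sigma_j\sigma_l$ is a non-trivial translation of
$E_r\setminus C$. So a finite $\Gamma$-orbit in $X\setminus C$ avoids the
exceptional curves, and is contained in $\mathcal F$. If $x$ belongs to
it, then $x$ and $\sigma_4(x)$ are distinct points of $\mathcal F$
collinear with $q_4$, a contradiction.
\end{proof}

From now on $k\geq4$ and $q_4$ is chosen in this way.

\begin{cor}\label{cor:diffuse}
Every orbit in $X\setminus C$ is Zariski dense. If $\nu$ satisfies
{\rm(S)} and $\mu$ is a stationary measure with $\mu(C)=0$, then $\mu$
gives no mass to any algebraic curve.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:curves} and
Proposition~\ref{pro:finite}. If $\mu$ had atoms, those of maximal mass
would form a finite set, invariant by stationarity and~(S). This is
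excluded. So distinct irreducible curves meet in null sets, and if some
had positive mass, those of maximal mass would form a finite invariant
family. This contradicts Lemma~\ref{lem:curves}.
\end{proof}

\subsection{Complex orbits}

\begin{pro}\label{pro:complex}
Almost every orbit is dense in $X(\C)$.
\end{pro}

\begin{proof}
We first show that $g$ is minimal on almost every fiber of $\pi$. Over a
disk of regular values, write the fibers as $\C/(\Z\varpi_1+\Z\varpi_2)$
and $g$ as the translation by $t=\alpha_1\varpi_1+\alpha_2\varpi_2$. Here
$t$ and the $\varpi_i$ are holomorphic, and the $\alpha_i$ are real
valued and real analytic. If minimality fails on a set of positive
measure, then some non-trivial relation
$n_1\alpha_1+n_2\alpha_2=n_0$ with integer coefficients holds
identically. After a change of basis, $\alpha_1$ is constant. Then
$\alpha_2=(t-\alpha_1\varpi_1)/\varpi_2$ is real and holomorphic, hence
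constant too. Continue analytically up to the fiber $C$ of $Y$, on which
$g$ is the identity. We find that the $\alpha_i$ are integers, so
$g=\id$, which is false. The same argument applies to $g'$.

A non-empty invariant open set therefore contains a fiber of $\pi$. So it
meets every fiber of $\pi'$ and contains almost all of them. It thus has
full measure. Apply this to $\Gamma V$, for $V$ in a countable basis of
the topology.
\end{proof}

\subsection{Real orbits}\label{subs:real}
Put $X^\circ=X(\R)\setminus C$. As $C$ has odd degree, the circle $C(\R)$
is one-sided in $\P^2(\R)$, and its complement $\Delta$ is an open disk.
This disk is dense in $X(\R)$, so $X^\circ$ is connected.

A \textbf{circle} of $\pi$ is a component of the real part of a smooth
fiber. Near a circle, including the circle $C(\R)$ of $Y$, the
translation structure of the fibers gives real analytic coordinates
$(\theta,b)$, with $\theta\in\R/\Z$ and $b$ a coordinate on the base,
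such that
\begin{equation}\label{eq:twist}
g(\theta,b)=(\theta+\alpha(b),b).
\end{equation}
The field $\partial_\theta$ preserves $\Omega_X$. For each $n\geq1$ the
set $\{b:n\alpha(b)\in\Z\}$ is locally finite, because $g^n\neq\id$. Let
$O\subset X^\circ$ be the set of points at which a circle of $\pi$ and a
circle of $\pi'$ cross transversally. Its complement lies in an algebraic
curve.

\begin{pro}\label{pro:minimal}
Every orbit in $X^\circ$ is dense in $X(\R)$.
\end{pro}

\begin{proof}
Let $K$ be the set of accumulation points of the orbit. It is compact and
invariant. It suffices to show that $K\cap X^\circ$ is non-empty and
open.

\step{1} Suppose $K\subset C$. By Zariski density, the orbit contains
points tending to $C$ at which $\pi$ takes values $b_n\neq0$, with
$b_n\to0$. Use the coordinates~\eqref{eq:twist} near
$C(\R)\subset Y(\R)$, with $b=\pi$, $\alpha(0)=0$ and $q_3=(0,0)$.
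Applying powers of $g$, we find points $(\theta_n,b_n)$ of the orbit with
$\abs{\theta_n}\leq\abs{\alpha(b_n)}=O(\abs{b_n})$. The slopes
$\theta_n/b_n$ are bounded, so in $X$ these points accumulate on
$E_{q_3}\setminus C$. This is a contradiction.

\step{2} Let $y\in K\cap X^\circ$. By Zariski density we may move $y$
into $O$. Then $(\pi,\pi')$ is a local chart at $y$. Up to exchanging
$\pi$ and $\pi'$, there are points $x_n\to y$ of the orbit for which the
values $\pi(x_n)$ are distinct. On the circle through $x_n$, the order of
the rotation $g$ is infinite or tends to infinity. So $K$ contains the
circle of $\pi$ through $y$. Hence $K$ meets all circles of $\pi'$
passing near $y$. It contains those on which $g'$ is an irrational
rotation, and these are dense. So $K$ is a neighborhood of $y$.
\end{proof}

\subsection{Invariant measures}

\begin{pro}\label{pro:invariant}
There is no $\Gamma$-invariant probability measure on $X^\circ$.
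\end{pro}

\begin{proof}
Let $\mu$ be one. By Corollary~\ref{cor:diffuse}, it gives no mass to the
countably many circles on which $g$ is a rational rotation. So, in the
coordinates~\eqref{eq:twist}, it is invariant under the flow of
$\partial_\theta$. The same holds for $\pi'$. Near a point of $O$, the
distribution $\mu/\abs{\Omega_X}$ is thus annihilated by two independent
vector fields. Hence $\mu=c\abs{\Omega_X}$ on a non-empty open set, for a
constant $c$. By Proposition~\ref{pro:minimal} the images of this set
cover $X^\circ$, so $\mu=c\abs{\Omega_X}$ on $X^\circ$. The total mass is
then $0$ or $\infty$.
\end{proof}

\section{Action on the homology of the real surface}\label{sec:homology}

\subsection{A criterion for positivity}
The next lemma is a special case of a theorem of
Guivarc'h~\cite{guivarch}. It rests on Kesten's theorem~\cite{kesten}: if
the support of a symmetric probability measure generates a non-amenable
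countable group $G$, then convolution by this measure has norm $<1$ on
$\ell^2(G)$.

\begin{lem}\label{lem:positive}
Let $\rho\colon\Gamma\to\GL_d(\Z)$ have non-amenable image. If $\nu$
satisfies {\rm(S)} and $\log\norm{\rho}$ is $\nu$-integrable, then the
top Lyapunov exponent of $\rho_*\nu$ is positive.
\end{lem}

\begin{proof}
The exponent of $m=\frac12(\rho_*\nu+\delta_{\id})$ is half that of
$\rho_*\nu$. Let $\check m$ be the image of $m$ under inversion. Kesten's
theorem, applied to $\check m*m$, gives $r<1$ such that every atom of
$m^{*n}$ has mass at most $r^n$. There are $O(e^{\e nd^2})$ integer
matrices of norm at most $e^{\e n}$. For small $\e>0$, their total mass
tends to $0$.
\end{proof}

The norm of $f_*$ on $H_1(X(\R);\R)$ is $O(\norm f_{C^1})$. So
Assertion~(9) follows, by duality, from the next result.

\begin{pro}\label{pro:homology}
The image of $\Gamma$ in $\GL(H_1(X(\R);\R))$ is not amenable.
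\end{pro}

\subsection{Proof of Proposition~\ref{pro:homology}}
The surface $X^\circ$ is oriented by $\Omega_X$, so $\Gamma$ preserves
the skew-symmetric intersection form on $H_1(X^\circ;\R)$.

\step{1} \emph{A basis.} Choose a diffeomorphism of $\P^2(\R)$ that maps
$C(\R)$ to the line at infinity, and $r\in[0,1)$ to the direction of
angle $\pi r$. For each real $r\in B$, the oriented line through the
origin with this direction lifts to a loop $\gamma_r$ in $X^\circ$. It
crosses the arc $E_r\cap X^\circ$ once, and misses the other exceptional
arcs. The complement of these arcs is the disk $\Delta$. So the
$\gamma_r$ form a basis of $H_1(X^\circ;\R)$, and the coordinates of a
class $z$ are, up to sign, the numbers $z\cdot E_r$. Two of the loops
meet only at the origin. For one choice of orientation, we get
\begin{equation}\label{eq:form}
\gamma_r\cdot\gamma_s=\sign(s-r).
\end{equation}

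\step{2} \emph{The subspace $P_i$ fixed by $\sigma_i$ is spanned by
$a_i=\gamma_{q_i}$ and $c_i=\gamma_{p_i}+\gamma_{p_i'}$.}

The involution $\sigma_i$ preserves $\eta_i$ and the orientation, hence
also the induced orientation of the fibers of $\eta_i$ in $X^\circ$. The
set $\eta_i(C(\R))$ is an interval, being the quotient of $\R/\Z$ by
$r\mapsto-q_i-r$. So some real fiber is a loop in $X^\circ$. It crosses
$E_{q_i}$ once and no other arc, so its class is $\pm a_i$. Thus
$a_i\in P_i$.

Let $z\in P_i$. For real $r\notin B_i$, $\sigma_i$ reverses the arc $E_r$
by~(c), so $z\cdot E_r=0$. Hence
$z=\xi a_i+\beta\gamma_{p_i}+\beta'\gamma_{p_i'}$. The degree of $\eta_i$
on $z$ can be computed on any regular fiber in $X^\circ$. By~(b), for
$p\in\{p_i,p_i'\}$ this gives
\[
\abs{z\cdot a_i}=\abs{z\cdot E_p+z\cdot L_p}=2\abs{z\cdot E_p}.
\]
That is, $\abs{\beta+\beta'}=2\abs\beta=2\abs{\beta'}$, so
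$\beta=\beta'$. Finally, the fixed class
$\gamma_{p_i}+\sigma_i\gamma_{p_i}$ has intersection $\pm2$ with $a_i$,
so $\dim P_i=2$.

\step{3} \emph{Three reflections.} Put $\e_{ij}=\sign(j-i)$.
From~\eqref{eq:order} and~\eqref{eq:form},
\[
a_i\cdot a_j=\e_{ij},\qquad c_i\cdot c_j=-2\e_{ij},\qquad a_i\cdot c_j=2 .
\]
So the classes $u_i=\sqrt2\,a_i+c_i$ and $w_i=\sqrt2\,a_i-c_i$ satisfy
\[
u_i\cdot u_j=0,\qquad w_i\cdot u_j=2\sqrt2\,A_{ij},\qquad
\text{where } A_{ij}=2+\sqrt2\,\e_{ij}.
\]
The two eigenspaces of $\sigma_i$ are orthogonal, and the form is
non-degenerate on $P_i$. So $\tau_i=-(\sigma_i)_*$ is the identity minus
twice the orthogonal projection onto $P_i$. This yields
\[
\tau_i(u_j)=u_j-A_{ij}u_i .
\]
Hence $\tau_1,\tau_2,\tau_3$ act by reflections on the span $U$ of
$u_1,u_2,u_3$. The matrix $(A_{ij})_{i,j\leq3}$ has determinant $4$, so
no non-zero vector of $U$ is fixed by all three. A non-zero invariant
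subspace therefore contains some $u_i$, and then all of them because
$A_{ij}\neq0$. Thus $U$ is irreducible.

By excision, a class in the kernel of
$H_1(X^\circ;\R)\to H_1(X(\R);\R)$ has representatives arbitrarily close
to $C(\R)$, so it is orthogonal to every class. Since
$(w_i\cdot u_j)_{i,j\leq3}$ is invertible, $U$ embeds in
$H_1(X(\R);\R)$. It remains to see that $\tau_1,\tau_2,\tau_3$ have no
common invariant probability measure on $\P(U)$.

\step{4} The product of two reflections $z\mapsto z-\phi(z)u$ and
$z\mapsto z-\phi'(z)u'$ of $U$ has characteristic polynomial
$(t-1)(t^2+(2-\kappa)t+1)$, where $\kappa=\phi(u')\phi'(u)$. For
$\tau_i\tau_j$ we have $\kappa=A_{ij}A_{ji}=2$, so this product has
order~$4$. For the reflections $\tau_1\tau_2\tau_1$ and $\tau_3$,
\[
\kappa=(A_{23}-A_{21}A_{13})(A_{32}-A_{31}A_{12})=-2 ,
\]
so their product has eigenvalues $1$ and $-2\pm\sqrt3$. These have
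distinct moduli, so an invariant probability measure is supported on the
three eigenlines. By irreducibility the three lines are then permuted
transitively. Two of the $\tau_i$ must induce distinct transpositions,
and the order of their product is a multiple of $3$. This is a
contradiction. \qed

\begin{rem}
The numbers $2\pm\sqrt2$ can also be seen in the $9\times9$ matrices
of~\cite{CD}. On the six-dimensional quotient considered there, all
$2\times2$ blocks are polynomials in
$\left(\begin{smallmatrix}2&-1\\-2&2\end{smallmatrix}\right)$. That
quotient therefore splits over $\Q(\sqrt2)$, although it is stated to be
irreducible in the arXiv version of~\cite{CD}. As we have just seen,
Assertion~(9) is unaffected.
\end{rem}

\section{Stiffness}\label{sec:stiffness}

We now prove Theorem~\ref{thm:stiff}. Let $\mu$ be an ergodic stationary
measure on $X=X(\C)$. If $\mu(C)=1$ it is invariant, so we assume
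$\mu(C)=0$.

\subsection{Preliminaries from ergodic theory}\label{subs:prelim}
Logarithms are in base $2$. Embed $X$ smoothly in some $\R^N$. Let
$\norm f\geq1$ be the larger of the Lipschitz constants of $f$ and
$f^{-1}$ for the Euclidean distance. It is submultiplicative, and
$\log\norm f$ is $\nu$-integrable by~(M). For $t\in\N$, let $[x]_t$
denote the dyadic cube of side $2^{-t}$ containing $x$.

Endow $\Gamma^\N\times X$ with the probability $\nu^\N\times\mu$. For
$z=(\omega,x)$ with $\omega=(f_n)_{n\geq0}$, set
\[
f^n_\omega=f_{n-1}\circ\dots\circ f_0,\qquad x_n=f^n_\omega(x),\qquad
F(z)=\bigl((f_{n+1})_{n\geq0},x_1\bigr).
\]
The map $F$ is measure preserving and ergodic.

We write $H$ for Shannon entropy and $I$ for mutual information. An
integrable random variable $K$ with values in $\N$ has finite entropy.
Consequently:
\begin{equation}\label{eq:finite}
\text{if $\xi$ takes at most $c^{m+1}$ values on each event $\{K=m\}$,
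then $H(K,\xi)<\infty$.}
\end{equation}
By Lemma~\ref{lem:free}, $f\in\Gamma$ is determined by an integer matrix
with entries $O(\norm f^2)$. Taking $K=\lceil\log\norm{f_0}\rceil$ gives
$H(f_0)<\infty$.

The \textbf{Furstenberg entropy} of $\mu$ is
\[
h=I(f_0;x_1)=H(f_0)-H(f_0\mid x_1).
\]
The law of $x_1$ given $f_0=f$ is $f_*\mu$. So, by~(S), $\mu$ is
invariant if and only if $h=0$. We shall use the classical identity
\begin{equation}\label{eq:additive}
I(f^n_\omega;x_n)=I(f_0,\dots,f_{n-1};x_n)
=\sum_{j<n}I(f_j;x_n\mid f_{j+1},\dots,f_{n-1})=nh .
\end{equation}
The first equality holds because the law of $x_n$ given the $f_j$ depends
only on their product. For the last one, note that given
$f_{j+1},\dots,f_{n-1}$, which are independent of $(f_j,x_{j+1})$, the
points $x_n$ and $x_{j+1}$ determine each other.

Since $\Omega_X$ is invariant,
$\abs{\det D_xf^n_\omega}=\abs{\Omega_X(x)}/\abs{\Omega_X(x_n)}$ for any
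Hermitian metric. As $x_n$ has law $\mu$ and $\mu(C)=0$, the quantity
$\frac1n\log\abs{\det D_xf^n_\omega}$ tends to $0$ in probability. So the
Lyapunov exponents of $\mu$ are $\pm\lambda$, for some $\lambda\geq0$. If
$\lambda>0$, the Oseledets theorem gives for almost every $z$ a complex
line $E^s(z)\subset T_xX$ with exponent $-\lambda$, and all vectors
outside it have exponent $\lambda$.

\begin{lem}\label{lem:dichotomy}
Assume $\lambda>0$, and let $\omega'$ be an independent copy of $\omega$.
Then either $E^s(\omega,x)\neq E^s(\omega',x)$ almost surely (the
\textbf{transverse case}), or $E^s(\omega,x)=E^s(\omega',x)$ almost
surely (the \textbf{tangent case}).
\end{lem}

\begin{proof}
Let $p(x)$ be the largest mass of an atom of the law of $E^s(\cdot,x)$.
By equivariance, $p(x)\leq\sum_f\nu(f)p(f(x))$. Both sides have the same
integral, so they are equal, and $p$ is constant by ergodicity. If $p=0$
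we are in the transverse case. Otherwise fix a typical $x$ and an atom
$E$. Given $f_0,\dots,f_{n-1}$, the event $\{E^s(\omega,x)=E\}$ has
probability at most $p(x_n)=p$. By martingale convergence, this
probability tends to $1$ on that event. So $p=1$.
\end{proof}

\subsection{The transverse case}\label{subs:transverse}
The idea is as follows. Knowing $f^n_\omega(x)$ at scale $\e$ locates $x$
in a thin box, of length $2^{\lambda n}\e$ and width $2^{-\lambda n}\e$.
Two transverse boxes each locate $x$ at the larger scale, and together
they locate it at the smaller one. By submodularity, on average over
$\e$, such boxes carry as much entropy as cubes of size $\e$. But the
loss of entropy from cubes to boxes is $nh$.

For a smooth embedding $\Phi\colon X\to\R^d$, with $d\leq2N$, let
$\chi_\Phi(x)$ be the minimum of $\abs{D_x\Phi(v)}$ over unit vectors
$v\in T_xX$.

\begin{lem}\label{lem:count}
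There is a constant $c$, depending only on $N$, such that for all
$s\in\Z$,
\[
\limsup_{t\to\infty}H\bigl([x]_{t+s}\bigm|[\Phi(x)]_t\bigr)
\leq c+N\int\log^+(2^s/\chi_\Phi)\,d\mu .
\]
The same bound holds for each $t$ if $1/\chi_\Phi$ is replaced by the
Lipschitz constant of $\Phi^{-1}$.
\end{lem}

\begin{proof}
For $t$ large, uniformly in $x$, the set
$\{y:[\Phi(y)]_t=[\Phi(x)]_t\}$ lies in the ball of center $x$ and radius
$2\sqrt d\,2^{-t}/\chi_\Phi(x)$. This ball meets at most
$2^c\max(1,2^s/\chi_\Phi(x))^N$ cubes of side $2^{-t-s}$, and entropy is
bounded by the logarithm of the number of values. With the Lipschitz
constant, the inclusion holds for all $t$.
\end{proof}

\begin{pro}\label{pro:transverse}
If $\lambda=0$, or in the transverse case, $h=0$.
\end{pro}

\begin{proof}
Fix $n$ and set $L=\lfloor\lambda n\rfloor$, $f=f^n_\omega$,
$f'=f^n_{\omega'}$ and $G=(f,f')$. For $t\geq L$, consider the random
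variables
\[
A=[x]_{t-L},\qquad A^+=[x]_{t+L},\qquad U=[f(x)]_t,\qquad U'=[f'(x)]_t .
\]

\step{1} \emph{The entropy inequality.} Submodularity gives
\[
H(A,U)+H(A,U')\geq H(A)+H(A,U,U')\geq H(A)+H(A^+)-H(A^+\mid U,U').
\]
Apply this conditionally on $G$, which is independent of $x$. With
$a(t)=H([x]_t)$, we obtain
\[
a(t-L)+a(t+L)\leq H(U\mid G)+H(U'\mid G)+\e_t ,
\]
where
\[
\e_t=H(A\mid U,G)+H(A\mid U',G)+H(A^+\mid U,U',G).
\]
By stationarity $f(x)$ has law $\mu$, so
$H(U\mid G)=H(U'\mid G)=a(t)-I(f;U)$. Setting $b(t)=a(t+L)-a(t)$, we get
\[
2\,I(f;[f(x)]_t)\leq b(t-L)-b(t)+\e_t .
\]
Let $t\to\infty$. The left side tends to $2nh$, by~\eqref{eq:additive}
and martingale convergence. Since $b\geq0$, we have
$\liminf_t\bigl(b(t-L)-b(t)\bigr)\leq0$. Therefore
\begin{equation}\label{eq:key}
2nh\leq\limsup_{t\to\infty}\e_t .
\end{equation}

\step{2} \emph{The error is $o(n)$.} Apply Lemma~\ref{lem:count} to $f$,
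to $f'$, and to $G\colon X\to\R^{2N}$. Its second statement provides an
integrable bound, so we may integrate over $G$ by Fatou's lemma:
\begin{equation}\label{eq:error}
\limsup_{t\to\infty}\e_t\leq3c+2N\,\E\log^+\frac{2^{-L}}{\chi_f(x)}
+N\,\E\log^+\frac{2^{L}}{\chi_G(x)} .
\end{equation}
Now let $n\to\infty$. Almost surely $\chi_f(x)=2^{-\lambda n+o(n)}$. We
claim that $\chi_G(x)\geq2^{\lambda n+o(n)}$. If $\lambda=0$, this follows
from $\chi_G\geq\chi_f$. Otherwise $T_xX$ has a basis $e,e'$ with
$e\in E^s(\omega,x)$ and $e'\in E^s(\omega',x)$. If
$v=\beta e+\beta'e'$ with $\abs\beta\leq\abs{\beta'}$, then
\[
\abs{D_xf(v)}\geq\abs{\beta'}\bigl(\abs{D_xf(e')}-\abs{D_xf(e)}\bigr)
=\abs{\beta'}\,2^{\lambda n+o(n)}
\]
in a Hermitian metric. If $\abs\beta\geq\abs{\beta'}$, use $f'$ instead.
This proves the claim.

So both logarithms in~\eqref{eq:error} are almost surely $o(n)$. They are
bounded by $\sum_{j<n}(\lambda+\log\norm{f_j})$, so after division by $n$
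they are uniformly integrable. Their expectations are therefore $o(n)$,
and~\eqref{eq:key} gives $h=0$.
\end{proof}

\subsection{Stable manifolds depend on the itinerary}\label{subs:germs}
From now on $\lambda>0$. The Cauchy estimates give
$\norm f_{C^2}=O(\norm f^2)$, so the stable manifold theorem of Pesin and
Ruelle applies (see~\cite[\S\S5--6]{ruelle}
and~\cite[Chap.~III]{liu-qian}). For holomorphic maps it reads as
follows.

\smallskip
\emph{For almost every $z=(\omega,x)$ there is a holomorphic embedding
$\phi_z\colon\D\to X$, depending measurably on $z$, with $\phi_z(0)=x$,
whose image $D(z)$ is tangent to $E^s(z)$ at $x$. The diameter of
$f^n_\omega(D(z))$ tends to $0$ exponentially fast. Conversely, if a set
$V\ni x$ has this last property, then $f^n_\omega(V)\subset D(F^nz)$ for
all large $n$.}
\smallskip

We record two standard consequences. First, if $D(\omega,x)$ and
$D(\omega,y)$ meet, they lie in a common embedded disk, so they have the
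same germ at each common point. For the same reason, $f^n_\omega$ maps
the germ of $D(z)$ to that of $D(F^nz)$.

Second, $W(z)=\bigcup_n(f^n_\omega)^{-1}D(F^nz)$ is, along a subsequence,
an increasing union of disks. It is therefore a simply connected open
Riemann surface, and $f^n_\omega$ shrinks its compact subsets to points.
By recurrence, the maps
$(f^n_\omega)^{-1}\circ\phi_{F^nz}\colon\D\to W(z)$ have unbounded
derivatives at $0$. The Schwarz lemma then shows that $W(z)\simeq\C$.

\begin{pro}\label{pro:germs}
With positive probability, $D(\omega,x)$ and $D(\omega',x)$ have distinct
germs at $x$.
\end{pro}

\begin{proof}
\step{1} \emph{A contracted class.} By Lemmas~\ref{lem:free}
and~\ref{lem:positive}, the top exponent on $H^2(X;\R)$ is positive. The
determinants are $\pm1$, so some exponent is negative. The classes that
$(f^n_\omega)_*$ contracts exponentially form a totally isotropic
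subspace. By the Hodge index theorem it is a line $\R\theta_\omega$, and
we normalize by $\theta_\omega\cdot e_0=1$.

The class $\theta_\omega$ is not almost surely constant. Otherwise its
line would be $\Gamma$-invariant. The involutions $\sigma_i$ preserve the
positive cone, so they would fix $\theta_\omega$, and this class would be
orthogonal to $\sum v_i$. This is impossible because
$(\sum v_i)^2=4k(k-2)>0$.

\step{2} \emph{A potential.} Choose closed real $(1,1)$-forms
$\Theta(\theta)$ representing the classes $\theta\in H^2(X;\R)$, linearly
in $\theta$. Put $\theta_n=(f^n_\omega)_*\theta_\omega$, and write
\[
f_n^*\Theta(\theta_{n+1})-\Theta(\theta_n)=dd^cu_n
\]
with $u_n$ of mean zero. Take the trace with respect to a K\"ahler form.
The Green operator is bounded on $L^\infty$, so
$\sup\abs{u_n}=O\bigl(\norm{f_n}^2(\abs{\theta_n}+\abs{\theta_{n+1}})\bigr)$.
This decays exponentially, because $\log\norm{f_n}=o(n)$ almost surely.
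Hence $u_\omega=\sum_nu_n\circ f^n_\omega$ is continuous, and
\[
(f^n_\omega)^*\Theta(\theta_n)=\Theta(\theta_\omega)
+dd^c\sum_{j<n}u_j\circ f^j_\omega .
\]
Let $\phi\colon\C\to W(\omega,x)$ be holomorphic. The derivative of
$f^n_\omega\circ\phi$ tends to $0$ locally uniformly, so in the limit
\begin{equation}\label{eq:potential}
\phi^*\Theta(\theta_\omega)+dd^c(u_\omega\circ\phi)=0 .
\end{equation}

\step{3} \emph{Liouville's theorem.} Fix typical $\omega,\omega'$ with
$\theta_\omega\neq\theta_{\omega'}$. The class
$\theta_\omega+\theta_{\omega'}$ has positive square and positive degree,
so it is big. By Kodaira's lemma (see~\cite[\S2.2]{lazarsfeld}), it is
the sum of the classes of a K\"ahler form $\kappa$ and of an effective
$\R$-divisor $Z$. Thus, as currents,
\begin{equation}\label{eq:big}
\Theta(\theta_\omega+\theta_{\omega'})+dd^cw=\kappa+[Z],
\end{equation}
where $w$ is bounded above and smooth outside $Z$. By
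Corollary~\ref{cor:diffuse}, almost every $x$ lies outside $Z$.

Suppose that the two germs at such a point $x$ coincide. Analytic
continuation of this germ of curve produces a connected Riemann surface
which contains $W(\omega,x)$ and $W(\omega',x)$ as open subsets. By
uniformization, a copy of $\C$ in a connected Riemann surface omits at
most one point. So these two open subsets intersect in a copy of $\C$ or
$\C^*$. In both cases there is a non-constant holomorphic map $\phi$ from
$\C$ to the intersection, with $\phi(0)=x$. By~\eqref{eq:potential}
and~\eqref{eq:big},
\[
dd^c\bigl((w-u_\omega-u_{\omega'})\circ\phi\bigr)\geq\phi^*\kappa .
\]
We have found a non-constant subharmonic function on $\C$ which is
bounded above. This is impossible.
\end{proof}

\subsection{The tangent case}\label{subs:tangent}
Step~1 below is a form of the tangency lemma of Bedford, Lyubich and
Smillie~\cite[Lem.~6.4]{BLS}. The partition in Step~3 is modelled on
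Ma\~n\'e's~\cite{mane}.

\begin{pro}\label{pro:tangent}
In the tangent case, $h=0$.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:germs} and the theorems of Fubini and Lusin, we
can fix $\omega'$ and a compact set $\Lambda\subset\Gamma^\N\times X$ of
positive measure with the following property. For
$(\omega,x)\in\Lambda$, the disks $D(\omega,x)$ and $D(\omega',x)$ are
tangent at $x$, have distinct germs there, and have parametrizations that
depend continuously on $(\omega,x)$.

\step{1} \emph{For $z=(\omega,x)\in\Lambda$, the point $x$ is isolated in
$\{y\in D(z):(\omega,y)\in\Lambda\}$.}

Suppose that points $y_j\neq x$ of this set tend to $x$. Take coordinates
$(s,t)$ centered at $x$ in which $D(\omega',x)$ contains
$\{\abs s<2,\ t=0\}$. Near $x$, the disk $D(z)$ is a graph
$t=\varphi(s)$, with $\varphi(s)\sim\beta s^m$ and $\beta\neq0$. Write
$y_j=(s_j,\varphi(s_j))$. For large $j$, the disk $D(\omega',y_j)$
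contains the graph of a function $\varphi_j\colon\D\to\D$ passing through
$y_j$. There it is tangent to $D(\omega,y_j)$, hence to $D(z)$. So
$\varphi_j$ and $\varphi$ have the same value and derivative at $s_j$.

The function $\varphi_j$ has no zero. Indeed, otherwise $D(\omega',y_j)$
and $D(\omega',x)$ would share a germ and $\varphi_j$ would vanish
identically, whereas $\varphi(s_j)\neq0$. So $-\log\abs{\varphi_j}$ is a
positive harmonic function, and Harnack's inequality bounds its gradient:
\[
\left|\frac{\varphi'(s_j)}{\varphi(s_j)}\right|
=\left|\frac{\varphi_j'(s_j)}{\varphi_j(s_j)}\right|
=O\Bigl(\log\frac1{\abs{\varphi(s_j)}}\Bigr)
=O\Bigl(\log\frac1{\abs{s_j}}\Bigr).
\]
The left side is equivalent to $m/\abs{s_j}$, a contradiction.

\smallskip
Replacing $\Lambda$ by a subset of positive measure, we may now assume
that for some $\delta>0$ and all $z=(\omega,x)\in\Lambda$,
\begin{equation}\label{eq:isolated}
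y\in D(z),\quad(\omega,y)\in\Lambda,\quad\abs{y-x}\leq\delta
\quad\Longrightarrow\quad y=x .
\end{equation}
We may also assume that, in one fixed chart $(s,t)$ containing
$\overline\D{}^2$, the point $x$ lies in $\frac12\D^2$ and $D(z)$
contains the graph of a function $\varphi_z\colon\D\to\frac12\D$ passing
through $x$. Put $\psi_z(s,t)=t-\varphi_z(s)$.

\step{2} \emph{One return to $\Lambda$.} For $z\in\Lambda$, let
$n(z)\geq1$ be the first return time. Set $z'=F^{n(z)}(z)$ and
$R_z=f^{n(z)}_\omega$. Below, $c$ denotes constants independent of $z$.

On a neighborhood of $x$ of size $1/(c\norm{R_z})$, the function
$\psi_{z'}\circ R_z$ is defined, is $c\norm{R_z}$-Lipschitz, and vanishes
on $\{\psi_z=0\}$. So
\[
\psi_{z'}\circ R_z=J_z\,\psi_z
\]
there, with $J_z$ holomorphic and $\abs{J_z}\leq c\norm{R_z}$.
Differentiating at $x$ gives $\abs{J_z(x)}\geq1/(c\norm{R_z})$. On half
of this neighborhood, the Cauchy estimates give
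$\abs{dJ_z}\leq c\norm{R_z}^2$. After decreasing $\delta$, we obtain
\begin{equation}\label{eq:expansion}
\abs{\psi_{z'}(R_z(y))}\geq2^{-\lambda/2}\,\abs{J_z(x)}\,\abs{\psi_z(y)}
\qquad\text{whenever }\abs{y-x}\leq\delta\norm{R_z}^{-3}.
\end{equation}

\step{3} \emph{A one-sided generator.} For $z\in\Lambda$, let $K(z)\geq1$
be the least integer such that cubes of side $2^{-K(z)}$ have diameter at
most $\delta\norm{R_z}^{-3}$. Put $K=0$ outside $\Lambda$. The function
$K$ is integrable, since by Kac's formula
\[
\int_\Lambda\log\norm{R_z}\leq\int_\Lambda\sum_{j<n(z)}\log\norm{f_j}
=\E\log\norm{f_0}<\infty .
\]
By~\eqref{eq:finite}, the random variable
$\xi(z)=(f_0,K(z),[x]_{K(z)})$ has finite entropy.

We claim that the sequence $(\xi(F^nz))_{n\geq0}$ determines almost every
$z=(\omega,x)$. A point with the same sequence has the form $(\omega,y)$,
and it visits $\Lambda$ at the same times as $z$. We must show that
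$y=x$. As the maps $f^n_\omega$ are injective, we may assume
$z\in\Lambda$. By the choice of $K$, the estimate~\eqref{eq:expansion}
applies at each visit. So for every return time $n$,
\[
\abs{\psi_{F^nz}(f^n_\omega(y))}\geq
2^{-\lambda n/2}\,\abs{J^{(n)}}\,\abs{\psi_z(y)},
\]
where $J^{(n)}$ is defined by
$d_x(\psi_{F^nz}\circ f^n_\omega)=J^{(n)}d_x\psi_z$. Up to a bounded
factor, $\abs{J^{(n)}}$ is the norm of $D_xf^n_\omega$ on the quotient
$T_xX/E^s(z)$, which is $2^{\lambda n+o(n)}$. The left side is bounded,
so $\psi_z(y)=0$. Thus $y\in D(z)$, and $y=x$ by~\eqref{eq:isolated}.

\step{4} \emph{Conclusion.} The process $(\xi\circ F^n)$ determines the
independent variables $f_n$, so its entropy is at least $H(f_0)$. By
Step~3, the variables $\xi\circ F^n$ with $n\geq1$ determine $F(z)$.
Finally, $z$ is determined by $f_0$ and $F(z)$. Hence
\[
H(f_0)\leq H(\xi\mid\xi\circ F,\ \xi\circ F^2,\dots)=H(\xi\mid F(z))
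\leq H(f_0\mid F(z))\leq H(f_0\mid x_1).
\]
This says that $h=0$.
\end{proof}

Lemma~\ref{lem:dichotomy} and Propositions~\ref{pro:transverse}
and~\ref{pro:tangent} together prove Theorem~\ref{thm:stiff}.

\subsection{End of the proof of Theorem~\ref{thm:main}}
Choose the points as in \S~\ref{subs:setting} and
Proposition~\ref{pro:finite}. Assertions~(1) to~(4) were proved in
Section~\ref{sec:geometry}. Assertions~(5), (6) and~(7) are
Propositions~\ref{pro:finite}, \ref{pro:complex} and~\ref{pro:minimal},
and Assertion~(9) was proved in Section~\ref{sec:homology}.

Let $\mu$ be an ergodic stationary measure on $X(\R)$. It is invariant by
Theorem~\ref{thm:stiff}, so it is carried by $C(\R)$ by
Proposition~\ref{pro:invariant}. The action on $C$ is trivial, so $\mu$
is a Dirac mass $\delta_x$. In a basis of $T_xX$ whose first vector is
tangent to $C$, each $D_x\sigma_i$ is triangular with diagonal $(1,-1)$.
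Both Lyapunov exponents therefore vanish. This proves Assertion~(8). \qed

\medskip
Condition~(M) was used throughout this section, whereas on tori no moment
condition is needed~\cite{FV}. This suggests a question.

\begin{que}
If $\nu$ satisfies only {\rm(S)}, must every stationary measure on
$X(\R)$ be carried by $C(\R)$?
\end{que}

\end{document}
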